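\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\conv}{conv}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}

\begin{document}

\title[Effective coefficients of the equivariant $h^*$-polynomial]{The effective coefficients of the equivariant Ehrhart $h^*$-polynomial}
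\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coefficients of the equivariant $H^*$-series of a $d$-dimensional lattice polytope must be effective when the series is a polynomial: they are those of degree $0$, $1$, $d-1$ and $d$. In particular, Stapledon's effectiveness conjecture, which O. Clarke recently showed to be false in general, is true in dimension $d$ if and only if $d\leq 3$. For degree $d-1$ we construct an invariant log canonical hypersurface. For the remaining degrees we use an equivariant count of winding vectors, which also gives a counterexample for every nontrivial finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a lattice of rank $d+1\geq2$ with a surjective homomorphism $\hgt:M\to\Z$, and let a finite group $G$ act linearly on $M$ preserving $\hgt$. A \textit{$G$-polytope} is a $d$-dimensional $G$-invariant polytope $P\subset M\otimes\R$ whose vertices are points of $M$ of height $1$. For instance, a full-dimensional lattice polytope in $\R^d$ with a group of affine lattice symmetries is a $G$-polytope for $M=\Z^d\times\Z$.

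Write $\chi_m$ for the permutation character of $G$ on the lattice points of $mP$, and $\chi_m^\circ$ for the one on the interior lattice points of $mP$. Write $\rho$ for the character of $M\otimes\C$. The \textit{equivariant $H^*$-series} $H^*(P;t)=\sum_{i\geq0}H^*_it^i$ is defined by
$$\sum_{m\geq0}\chi_m(g)t^m=\frac{H^*(P;t)(g)}{\det(1-tg)}\qquad(g\in G),$$
where the determinant is taken on $M$ (see \cite{St1}). Each $H^*_i$ is a virtual character whose value at the identity is the entry $h^*_i$ of the Ehrhart $h^*$-vector. A virtual character is \textit{effective} if it is the character of a representation, possibly zero. This is the equivariant counterpart of the inequality $h_i^*\geq0$.

The series $H^*(P;t)$ can be infinite. If all its coefficients are effective then it is a polynomial, because $h^*_i=0$ for $i>d$. Stapledon proposed the converse, known as the \textit{effectiveness conjecture}.

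\begin{Conj}[\cite{St1}, Conjecture 12.1; \cite{St2}, Conjecture 1.2]\label{conj}
If $H^*(P;t)$ is a polynomial, then every $H^*_i$ is effective.
\end{Conj}

In \cite{St1}, Stapledon showed that polynomiality makes $H^*_0$, $H^*_1$ and $H^*_d$ effective, which proves the conjecture for $d\leq2$. He also proved it for simplices and hypercubes, and in \cite{St2} for polytopes with an invariant lattice triangulation. In \cite{ASV}, Ardila, Supina and Vindas-Mel\'endez proved it for permutahedra, and in \cite{EKS}, Elia, Kim and Supina proved it for hypersimplices, in both cases under the symmetric group. In the other direction, Clarke, Higashitani and K\"olbl \cite{CHK} showed that it does not extend to rational polytopes. Recently, in a study of symmetries of order two, Clarke disproved Conjecture \ref{conj} itself \cite[Examples 5.6 and 5.7]{Cl}. So the question is now how much of the conjecture is true.

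\begin{Prob}\label{prob}
In which dimensions does Conjecture \ref{conj} hold? More precisely, for which pairs $(d,i)$ does polynomiality force $H^*_i$ to be effective?
\end{Prob}

To our knowledge this was open already for $d=3$. In this paper we solve Problem \ref{prob} completely. For $d\geq4$, let $S_3$ permute the first three coordinates of $\R^d$, and put
$$P_d=\conv\{e_1,\ e_2,\ e_3,\ e_1+e_4,\ e_2+e_4,\ e_3+e_4,\ \pm(e_1+e_2+e_3),\ \pm e_5,\cdots,\pm e_d\}.$$

\begin{Th}\label{main}
\textup{(a)} Let $P$ be a $d$-dimensional $G$-polytope such that $H^*(P;t)$ is a polynomial. Then its degree is at most $d$, and $H^*_0$, $H^*_1$, $H^*_{d-1}$, $H^*_d$ are effective.

\textup{(b)} For $d\geq4$, the series $H^*(P_d;t)$ is a polynomial, and for every $2\leq i\leq d-2$ the sign character has multiplicity $-\binom{d-4}{i-2}$ in $H^*_i$.

Consequently, Conjecture \ref{conj} holds in dimension $d$ if and only if $d\leq3$.
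\end{Th}

The new statement in (a) is the one about $H^*_{d-1}$. It comes from an inequality that needs no polynomiality assumption.

\begin{Th}\label{ineq}
For every $G$-polytope, $\chi_2^\circ-\rho\,\chi_1^\circ$ is effective.
\end{Th}

One can also try to restrict the group instead of the dimension. This never helps.

\begin{Th}\label{groups}
For every nontrivial finite group $G$, there is a $G$-polytope with faithful action for which Conjecture \ref{conj} fails.
\end{Th}

We now describe the examples. A \textit{winding vector} of type $(k,N)$ is a vector $w\in\{0,\cdots,k-1\}^N$ whose sum is divisible by $k$. It lists the step lengths of a closed clockwise walk on a circle with $k$ spots, and the walk makes $\wind(w)=(w_1+\cdots+w_N)/k$ turns. In \cite{Kim}, Kim proved a conjecture of Early \cite{Early} by expressing the $h^*$-vector of the hypersimplex through winding vectors on circles of several sizes, with the entries in a chosen set $T$ ranging over $1,\cdots,k$ instead of $0,\cdots,k-1$. Equivariant versions of his theorem for hypersimplices appear in \cite{EKS,CK}.

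Similar vectors appear when we count lattice points in pyramids over a prism. We allow only the winding vectors in a subgroup, and we also record the number of turns completed partway through the walk. The prism contributes poles at roots of unity, and the winding numbers contribute zeros. For $P_4$, one circle with four spots and one with two spots together cancel all the poles, but a negative multiplicity survives.

Theorem \ref{ineq} needs a different tool. Stapledon \cite{St1,St2} obtains effectiveness from an invariant nondegenerate Laurent polynomial, by way of the Jacobian ring of Batyrev \cite{Bat}. Such a polynomial need not exist. We show that an invariant polynomial with log canonical singularities always exists, and that this suffices for one graded piece of the Jacobian construction.

\section{Proof of Theorem \ref{main}}

\subsection{The outer coefficients}

We first express the four coefficients in Theorem \ref{main}(a) by lattice points. The reciprocity argument is Stapledon's \cite[Section 6]{St1}; we repeat it because we need one more term.

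\begin{Lemma}\label{outer}
The coefficients $H^*_0$ and $H^*_1$ are effective. If $H^*(P;t)$ is a polynomial, then its degree is at most $d$, and
$$H^*_d=\chi_1^\circ,\qquad H^*_{d-1}=\chi_2^\circ-\rho\,\chi_1^\circ.$$
\end{Lemma}

\begin{proof}
Since $\det(1-tg)=1-\rho(g)t+\cdots$, we have $H_0^*=1$ and $H^*_1=\chi_1-\rho$. The latter is the character of the kernel of the natural surjection from the permutation representation on $P\cap M$ to $M\otimes\C$.

Fix $g\in G$ and let $r$ be the dimension of its fixed space. The fixed points of the cone over $P$ form a rational cone. As the barycenter of $P$ is fixed, this cone has dimension $r$, and its relative interior consists of the fixed interior points. By Stanley's reciprocity theorem \cite[Theorem 4.3]{BR}, the substitution $t\mapsto t^{-1}$ turns the rational function $\sum_{m\geq0}\chi_m(g)t^m$ into $(-1)^r\sum_{m\geq1}\chi^\circ_m(g)t^m$.

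The nonreal eigenvalues of $g$ come in inverse pairs. Hence $\det g=(-1)^{d+1-r}$ and $\det(1-t^{-1}g)=(-1)^rt^{-d-1}\det(1-tg)$. Therefore
\begin{align*}
t^{d+1}H^*(P;t^{-1})(g)&=\det(1-tg)\sum_{m\geq1}\chi_m^\circ(g)t^m\\
&=\chi_1^\circ(g)\,t+(\chi_2^\circ-\rho\,\chi_1^\circ)(g)\,t^2+\cdots.
\end{align*}
When $H^*(P;t)$ is a polynomial, the left side is a Laurent polynomial, and we compare coefficients.
\end{proof}

Thus Theorem \ref{main}(a) reduces to Theorem \ref{ineq}, which we prove in Sections \ref{seclc} and \ref{secinj}. Before that, we construct the examples.

\subsection{Enumeration of fixed lattice points with a given winding vector}

The winding vectors of type $(k,N)$ form a group under addition modulo $k$. Fix $1\leq n\leq N$ and a subgroup $W$ such that $w_1=\cdots=w_n$ for all $w\in W$.

\begin{Def}
The \textit{partial winding number} of $w\in W$ is
$$\pw(w)=\left\lfloor\frac{w_1+\cdots+w_n}{k}\right\rfloor,$$
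the number of full turns completed in the first $n$ steps.
\end{Def}

\begin{Def}
Let $M_W$ be the lattice of all $(x,y)\in\frac1k\Z^N\times\Z$ such that $kx$ reduces modulo $k$ to an element of $W$, with $\hgt(x,y)=x_1+\cdots+x_N$. Let
$$C=\{(x,y)\in\R_{\geq0}^N\times\R\mid 0\leq y\leq x_1+\cdots+x_n\},$$
and let $P_W$ be the set of points of $C$ of height $1$.
\end{Def}

The vertices of $P_W$ are $(e_i,0)$ for $i\leq N$ and $(e_i,1)$ for $i\leq n$. So $P_W$ is an $N$-dimensional iterated pyramid over the prism $\conv\{e_1,\cdots,e_n\}\times[0,1]$. Permuting $x_1,\cdots,x_n$ makes it an $S_n$-polytope for $M_W$.

To glue such polytopes we need to remove facets. For $T\subseteq\{n+1,\cdots,N\}$, let $C^T$ be the set of points of $C$ with $x_i>0$ for all $i\in T$. Let $w^T$ be the result of changing each zero entry of $w$ with index in $T$ to $k$, and let $\wind(w^T)$ be its sum divided by $k$. The entries of $w^T$ have the same ranges as those of the second winding vectors of \cite{Kim}.

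Finally, for $g\in S_n$ with cycle lengths $c_1,\cdots,c_r$, put
\begin{equation}\label{E}
E_g(t)=(1-t)\Big(1+\sum_{i=1}^r\frac{c_it^{c_i}}{1-t^{c_i}}\Big)=(1-t)\Big(1+\sum_{m\geq1}\fix(g^m)t^m\Big),
\end{equation}
where $\fix$ is the number of fixed points in $\{1,\cdots,n\}$.

\begin{Prop}\label{formula}
For $g\in S_n$ we have
$$\det(1-tg)\sum_{\substack{u\in C^T\cap M_W\\ gu=u}}t^{\hgt(u)}=\sum_{w\in W}t^{\wind(w^T)}\big(E_g(t)+(1-t)\pw(w)\big).$$
For $T=\emptyset$ this is $H^*(P_W;t)(g)$.
\end{Prop}

\begin{proof}
For $(x,y)\in C^T\cap M_W$, there are unique $w\in W$ and $a\in\Z_{\geq0}^N$ such that $x=\frac1kw^T+a$. The height of the point is $\wind(w^T)+a_1+\cdots+a_N$. Since $w_1=\cdots=w_n$, the point is fixed by $g$ exactly when $(a_1,\cdots,a_n)$ is constant on the cycles of $g$. Given $w$ and $a$, with $j=a_1+\cdots+a_n$, the possible values of $y$ are $0,1,\cdots,j+\pw(w)$.

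Let $\delta(t)=\prod_i(1-t^{c_i})$. The coefficient of $t^j$ in $1/\delta(t)$ counts the fixed vectors $(a_1,\cdots,a_n)$ with sum $j$. So the fixed points with winding vector $w$ have generating function
$$\frac{t^{\wind(w^T)}}{(1-t)^{N-n}}\left(\frac{1+\pw(w)}{\delta(t)}-\frac{t\delta'(t)}{\delta(t)^2}\right).$$
Multiply by $\det(1-tg)=\delta(t)(1-t)^{N-n+1}$ and use $E_g=(1-t)(1-t\delta'/\delta)$.
\end{proof}

\begin{Ex}
Take $n=k=2$, $N=6$, and $W=\{(0,0,0,0,0,0),(1,1,1,1,1,1)\}$. The second vector has winding number $3$ and partial winding number $1$, so
$$H^*(P_W;t)(g)=(1+t^3)E_g(t)+(1-t)t^3.$$
Here $E_{\mathrm{id}}=1+t$ and $E_{(12)}=(1+t^2)/(1+t)$. The pole cancels, and the two values are $1+t+2t^3$ and $1-t+2t^2$. Thus $H_2^*=\triv-\sgn$. (For the first counterexamples to Conjecture \ref{conj}, see \cite{Cl}.)
\end{Ex}

A gap between the winding numbers has the same effect for any group.

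\begin{proof}[Proof of Theorem \ref{groups}]
Let $n=|G|\geq2$, and embed $G$ in $S_n$ by the regular action. Take $k=n$ and $N=n+n(n+1)$. Let $W$ consist of the vectors with $n$ zeros followed by $n(n+1)$ copies of $j$, for $0\leq j<n$. Their partial winding numbers vanish, so Proposition \ref{formula} gives
$$H^*(P_W;t)(g)=E_g(t)\sum_{j=0}^{n-1}t^{j(n+1)}.$$
The cycle lengths of $g\in G$ divide $n$. Hence the poles of $E_g$ are simple, and they lie at $n$-th roots of unity $\zeta\neq1$. At such a point the second factor equals $\sum_{j=0}^{n-1}\zeta^j=0$. So $H^*(P_W;t)$ is a polynomial.

By (\ref{E}), we have $H_n^*(g)=\fix(g^n)-\fix(g^{n-1})$. This is $0$ at the identity and $n$ at every other element, so $H_n^*$ is not effective.
\end{proof}

To get down to dimension four, we combine two circles of different sizes. Let $\std$ be the two-dimensional irreducible character of $S_3$.

\begin{Prop}\label{Pd}
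For $d\geq4$,
$$H^*(P_d;t)=(1+t)^{d-4}\big((1+2t+5t^2+3t^3)\,\triv+(t+2t^2+t^3)\,\std-t^2\,\sgn\big).$$
\end{Prop}

\begin{proof}
First let $d=4$. Use coordinates $(z_1,z_2,z_3,y)$ on $\R^4$, and write $h$ for the height in $M=\Z^4\times\Z$. The polytope $P_4$ is the convex hull of the prism $\Pi=\conv\{e_1,e_2,e_3\}\times[0,1]$ and the two points $v_\pm=\pm(1,1,1,0)$. These points lie on opposite sides of the hyperplane $z_1+z_2+z_3=1$ spanned by $\Pi$. The segment between them crosses it at $(\frac13,\frac13,\frac13,0)\in\Pi$. So $P_4$ is the union of the pyramids $Q_\pm=\conv(\Pi\cup\{v_\pm\})$, and $Q_+\cap Q_-=\Pi$.

Take $n=3$ and $N=4$. The linear isomorphism $(x,y)\mapsto(z,y,h)$ given by
$$z_i=x_i\pm x_4\quad(i=1,2,3),\qquad h=x_1+x_2+x_3+x_4$$
is equivariant, preserves heights, and sends $C$ onto the cone over $Q_\pm$. The quantity $z_1+z_2+z_3-h$ equals $2x_4$ for $Q_+$ and $-4x_4$ for $Q_-$. Put $k=2$ in the first case and $k=4$ in the second. Then $(z,h)$ is integral if and only if $x_4\in\frac1k\Z$ and $x_1\equiv x_2\equiv x_3\equiv x_4\pmod{\Z}$. So the preimage of $M$ is $M_W$, where $W$ is the group of constant winding vectors of type $(k,4)$.

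To count the points over $\Pi$ only once, take $T=\emptyset$ for $Q_-$ and $T=\{4\}$ for $Q_+$. Table \ref{tab} lists the six resulting vectors.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
Piece & $k$ & $w^T$ & $\wind(w^T)$ & $\pw(w)$\\
\hline
$Q_-$ & 4 & $(0,0,0,0)$ & 0 & 0\\
 & & $(1,1,1,1)$ & 1 & 0\\
 & & $(2,2,2,2)$ & 2 & 1\\
 & & $(3,3,3,3)$ & 3 & 2\\
\hline
$Q_+\setminus\Pi$ & 2 & $(0,0,0,2)$ & 1 & 0\\
 & & $(1,1,1,1)$ & 2 & 1\\
\hline
\end{tabular}
\vspace{3mm}
\caption{The winding vectors for $P_4$.}\label{tab}
\end{table}

The generating function of the winding numbers is $1+2t+2t^2+t^3=(1+t)(1+t+t^2)$. By Proposition \ref{formula},
$$H^*(P_4;t)(g)=(1+t)(1+t+t^2)E_g(t)+2t^2-2t^4.$$
From (\ref{E}) we have
$$E_{\mathrm{id}}=1+2t,\qquad E_{(12)}=\frac{1+t+2t^2}{1+t},\qquad E_{(123)}=\frac{1+2t^3}{1+t+t^2}.$$
Both denominators cancel. The values of $H^*(P_4;t)$ at $\mathrm{id}$, $(12)$ and $(123)$ are
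$$1+4t+8t^2+5t^3,\qquad 1+2t+6t^2+3t^3,\qquad 1+t+2t^2+2t^3.$$
On these elements $\std$ takes the values $2,0,-1$ and $\sgn$ takes the values $1,-1,1$. This gives the formula for $d=4$.

For $d\geq5$, we have $P_d=\conv(P_{d-1}\cup\{\pm e_d\})$ and $0\in P_{d-1}$. Hence for $|j|\leq m$ the slice of $mP_d$ with last coordinate $j$ is a copy of $(m-|j|)P_{d-1}$. Passing from $d-1$ to $d$ therefore multiplies $\sum_m\chi_m t^m$ by $(1+t)/(1-t)$, and it multiplies $\det(1-tg)$ by $1-t$.
\end{proof}

\begin{Ex}
We check the negative multiplicity for $P_4$ directly from the identity $H^*_2=\chi_2-\rho\,\chi_1+\bigwedge^2\rho$. Here $\rho=3\,\triv+\std$. The lattice points of $P_4$ are its eight vertices and the origin, so $\chi_1=5\,\triv+2\,\std$. A lattice point with $z_1,z_2,z_3$ distinct has $x_1+x_2+x_3\geq0+1+2$, so it is not in $2P_4$. Thus every lattice point of $2P_4$ is fixed by a transposition, and $\sgn$ does not occur in $\chi_2$. Its multiplicity in $H_2^*$ is $0-2+1=-1$.
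\end{Ex}

\subsection{Construction of an invariant log canonical polynomial}\label{seclc}

From now on we choose coordinates so that $P\subset\R^d$ and $G$ acts by affine automorphisms of $\Z^d$. We regard Laurent polynomials $f=\sum c_vx^v$ as functions on the torus $\TT=(\C^*)^d$. For a face $F$ of the Newton polytope of $f$, put $f_F=\sum_{v\in F}c_vx^v$. Faces are nonempty, and a polytope is a face of itself.

Let $B$ be an effective divisor on a smooth complex variety $X$, with local equation $b$ at a point $z$. The pair $(X,B)$ is \textit{log canonical} at $z$ if $|b|^{-2c}$ is integrable near $z$ for every rational $0<c<1$. Equivalently, the multiplier ideals $\mathcal J(cB)$ are trivial at $z$ for these $c$. This property forces $B$ to be reduced near $z$, and it passes to smaller effective divisors. We will use four known results.

\begin{itemize}
\item[(S)] \textit{Semicontinuity} \cite[Section 9.5.D]{Laz}. For a finite set $A\subset\Z^d$, the nonzero vectors $(c_v)\in\C^A$ such that $(\TT,\operatorname{div}\sum c_vx^v)$ is log canonical at $(1,\cdots,1)$ form an open set.
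\item[(I)] \textit{Inversion of adjunction} \cite{Kaw}. Let $S\subset X$ be a smooth divisor having no component in common with $B$, and let $z\in S$. If $(S,B|_S)$ is log canonical at $z$, then so is $(X,S+B)$.
\item[(N)] \textit{Nadel vanishing} \cite[Theorem 9.4.8]{Laz}. If $X$ is projective, $c>0$ is rational, and $L$ is a divisor with $L-cB$ big and nef, then
$$H^1(X,\OO(K_X+L)\otimes\mathcal J(cB))=0.$$
\item[(B)] \textit{Bogomolov--Sommese vanishing for log canonical pairs} \cite[Theorem 7.2]{GKKP}. If $X$ is projective and $(X,B)$ is log canonical everywhere, then every invertible subsheaf of $\Omega^{[p]}_X(\log B)$ has Iitaka dimension at most $p$.
\end{itemize}

In (B), the reflexive sheaf $\Omega^{[p]}_X(\log B)$ consists of the rational $p$-forms that are regular outside $B$ and have at most logarithmic poles at a general point of each component of $B$.

\begin{Def}
A nonzero Laurent polynomial $f$ is \textit{log canonical} if $(\TT,\operatorname{div}f)$ is log canonical at every point. It is \textit{log canonical with respect to $P$} if its Newton polytope is $P$ and $f_F$ is log canonical for every face $F$ of $P$.
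\end{Def}

\begin{Ex}
Let $P=[0,1]^2$, with the reflection $(v_1,v_2)\mapsto(1-v_1,v_2)$. A polynomial with Newton polytope $P$ whose coefficients are constant on orbits has the form $(1+x_1)(a+bx_2)$ with $ab\neq0$. Its zero set in $\TT$ is singular, so it is not nondegenerate. But the singularity is a node, and the polynomial is log canonical with respect to $P$.
\end{Ex}

We fix some standard toric notation (see \cite{CLS}). Suppose that the Newton polytope $Q$ of $f$ has dimension $d$. Choose a smooth projective toric variety $X\supset\TT$ whose fan refines the inner normal fan of $Q$. Let $u_j$ be the primitive ray generators, $D_j$ the corresponding divisors, and $a_j=-\min_{v\in Q}\langle u_j,v\rangle$. Put
$$D=\sum_jD_j,\qquad L=\sum_ja_jD_j,\qquad Y=\operatorname{div}(f)+L.$$
Then $D$ has simple normal crossings, $K_X=-D$, and $L$ is big and nef. The space $H^0(X,\OO(K_X+L))$ has a basis indexed by the interior lattice points of $Q$.

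The divisor $Y$ is effective and contains no torus orbit. More precisely, let $O$ be the orbit of a cone $\sigma$, let $F$ be the face of $Q$ on which the vectors in the relative interior of $\sigma$ attain their minimum, and let $v$ be a vertex of $F$. Then $Y|_O$ is cut out by $x^{-v}f_F$. The quotient map $\TT\to O$ is the projection from a product of tori, so $(O,Y|_O)$ is log canonical if and only if $f_F$ is.

\begin{Lemma}\label{boundary}
If $f_F$ is log canonical for every proper face $F$ of $Q$, then $(X,D+Y)$ is log canonical at every point of $D$.
\end{Lemma}

\begin{proof}
Let $z\in D$, and let $D_1,\cdots,D_r$ be the components through $z$. Near $z$, their intersection is the orbit $O$ of $z$. The corresponding face is proper, so $(O,Y|_O)$ is log canonical at $z$. Now apply (I) once for each inclusion in the chain $D_1\cap\cdots\cap D_r\subset D_1\cap\cdots\cap D_{r-1}\subset\cdots\subset D_1\subset X$.
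\end{proof}

The use of (N) in the next lemma is modeled on Koll\'ar's proof that theta divisors are log canonical \cite[Theorem 17.13]{Kol}.

\begin{Lemma}\label{empty}
If the only lattice points in the Newton polytope $Q$ of $f\neq0$ are its vertices, then $f$ is log canonical.
\end{Lemma}

\begin{proof}
We use induction on $\dim Q$. If $Q$ is a point, then $f$ has no zeros in $\TT$. Otherwise, after multiplying by a monomial, changing the basis of $\Z^d$ and discarding unused variables, we may assume $\dim Q=d\geq1$. The faces of $Q$ inherit the hypothesis. By induction and Lemma \ref{boundary}, the pair $(X,Y)$ is log canonical at every point of $D$.

Let $0<c<1$ be rational, and let $Z$ be the subscheme defined by $\mathcal J(cY)$. It is closed in the projective variety $X$ and contained in the affine variety $\TT$, so it is finite. The divisor $L-cY$ is numerically equivalent to $(1-c)L$, hence big and nef. By (N), the restriction map
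$$H^0(X,\OO(K_X+L))\longrightarrow H^0(Z,\OO(K_X+L)|_Z)$$
is surjective. Its source is zero, since $Q$ has no interior lattice point. Therefore $Z$ is empty.
\end{proof}

For a general polytope, we degenerate to this case by means of a convex function, as in Viro's patchworking \cite{Viro}. We do not need the function to induce a triangulation, and this is why it can be chosen invariant.

\begin{Prop}\label{exist}
For every $G$-polytope $P$, there is a Laurent polynomial that is log canonical with respect to $P$ and whose coefficients are constant on the $G$-orbits in $P\cap\Z^d$.
\end{Prop}

\begin{proof}
The function $\psi(v)=\sum_{g\in G}\|gv\|^2$ on $\R^d$ is invariant and strictly convex. We claim that
$$f^{(s)}=\sum_{v\in P\cap\Z^d}s^{\psi(v)}x^v$$
works for all sufficiently small real $s>0$. If not, there are a face $F$, positive numbers $s_m\to0$, and points $z_m\in\TT$ such that $f^{(s_m)}_F$ is not log canonical at $z_m$. For $v\in A=F\cap\Z^d$, put
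$$c_{m,v}=\gamma_m\,s_m^{\psi(v)}z_m^v,$$
where $\gamma_m>0$ is chosen so that $\max_{v\in A}|c_{m,v}|=1$. Then $\sum_vc_{m,v}x^v=\gamma_mf^{(s_m)}_F(z_mx)$ is not log canonical at $(1,\cdots,1)$. Passing to a subsequence, we may assume that $c_{m,v}\to c_v$ for all $v\in A$. The limit $\sum_vc_vx^v$ is nonzero, and by (S) it is not log canonical.

By Lemma \ref{empty}, the Newton polytope of the limit contains a lattice point $p$ that is not a vertex. Note that $p\in A$. Write $p=\sum_i\lambda_iv_i$ as a convex combination of distinct vertices of that polytope, with all $\lambda_i>0$. Then
$$|c_{m,p}|=s_m^{\psi(p)-\sum_i\lambda_i\psi(v_i)}\prod_i|c_{m,v_i}|^{\lambda_i}.$$
The exponent of $s_m$ is negative by strict convexity. The product has a positive limit, because each $c_{v_i}$ is nonzero. So $|c_{m,p}|\to\infty$, contradicting $|c_{m,p}|\leq1$.
\end{proof}

\subsection{Injectivity of the Jacobian map}\label{secinj}

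Let $I_m$ be the complex span of the monomials $x^p$, where $p$ is an interior lattice point of $mP$. Let $V$ be the space of affine functions $\R^d\to\C$. The representation $I_m$ has character $\chi^\circ_m$. The representation $V$ is dual to $M\otimes\C$, and since $\rho$ is real, its character is $\rho$.

\begin{Def}
For $f=\sum_{v\in P\cap\Z^d}c_vx^v$, the \textit{Jacobian map} is
$$\mu_f:V\otimes I_1\to I_2,\qquad \ell\otimes x^p\mapsto\sum_v\ell(v)c_vx^{p+v}.$$
\end{Def}

The action of $g$ on $2P$ sends $p+v$ to $gp+gv$, and its action on $V$ sends $\ell$ to $\ell\circ g^{-1}$. Hence $\mu_f$ is equivariant whenever the coefficients $c_v$ are constant on orbits.

Put $\theta_i=x_i\,\partial/\partial x_i$. In the basis of $V$ formed by $1$ and the coordinate functions, the kernel of $\mu_f$ consists of the tuples $(b_0,\cdots,b_d)$ of elements of $I_1$ such that
\begin{equation}\label{syz}
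b_0f+b_1\theta_1f+\cdots+b_d\theta_df=0.
\end{equation}

\begin{Prop}\label{inj}
If $f$ is log canonical with respect to $P$, then $\mu_f$ is injective.
\end{Prop}

\begin{proof}
Take $X$, $D$ and $Y$ as in Section \ref{seclc}, with $Q=P$. The pair $(X,D+Y)$ is log canonical on $\TT$ by assumption, and along $D$ by Lemma \ref{boundary}. In particular $Y$ is reduced. Given a solution of (\ref{syz}), consider the rational $(d-1)$-form
$$\eta=\sum_{i=1}^d(-1)^{i-1}\frac{b_i}{f}\,\frac{\mathrm dx_1}{x_1}\wedge\cdots\wedge\widehat{\frac{\mathrm dx_i}{x_i}}\wedge\cdots\wedge\frac{\mathrm dx_d}{x_d}.$$
It is regular outside $D+Y$. We examine it along each component.

By (\ref{syz}), the form
$$\mathrm df\wedge\eta=-b_0\,\frac{\mathrm dx_1}{x_1}\wedge\cdots\wedge\frac{\mathrm dx_d}{x_d}$$
is regular on $\TT$. A general point of a component of $Y$ lies in $\TT$, and $f$ is part of a local coordinate system there, because $Y$ is reduced. In these coordinates write $f\eta=\mathrm df\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are regular and do not involve $\mathrm df$. Since $\mathrm df\wedge\eta=\mathrm df\wedge\beta/f$ is regular, so is $\beta/f$. Thus $\eta$ has at most a logarithmic pole at this point.

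Along $D_j$, the forms $\mathrm dx_i/x_i$ have at most logarithmic poles. The function $f$ has order $-a_j$ along $D_j$. Each $b_i$ has order at least $-a_j+1$, since its exponents are interior points of $P$. So every $b_i/f$ vanishes along $D_j$.

We conclude that $\eta$ is a global section of $\Omega_X^{[d-1]}(\log(D+Y))\otimes\OO(-D)$. If $\eta\neq0$, it defines an injection
$$\OO(D)\hookrightarrow\Omega_X^{[d-1]}(\log(D+Y)).$$
The polytope of $D$ is $\{v\mid\langle u_j,v\rangle\geq-1\text{ for all }j\}$, which contains a neighborhood of the origin. Hence $\OO(D)$ has Iitaka dimension $d$, contradicting (B). So $\eta=0$, which means $b_1=\cdots=b_d=0$. Then $b_0=0$ by (\ref{syz}).
\end{proof}

\begin{Rem}
Proposition \ref{inj} fails without a condition on the singularities. For $P=[0,3]^2$ and $f=(1+x_1)^3(1+x_2)^3$, equation (\ref{syz}) has the solution $b_0=-3x_1^2x_2$, $b_1=x_1x_2(1+x_1)$, $b_2=0$.
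\end{Rem}

\begin{proof}[Proof of Theorem \ref{ineq}]
Choose $f$ as in Proposition \ref{exist}. The map $\mu_f$ is equivariant, and it is injective by Proposition \ref{inj}. Its cokernel is a representation with character $\chi_2^\circ-\rho\,\chi_1^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{outer} and Theorem \ref{ineq}. By Proposition \ref{Pd}, the series $H^*(P_d;t)$ is a polynomial in which the sign character has multiplicity $-t^2(1+t)^{d-4}$, and this gives (b). For $d\leq3$, the indices $0,1,d-1,d$ cover all of $0,\cdots,d$, so Conjecture \ref{conj} holds. For $d\geq4$, it fails for $P_d$.
\end{proof}

\end{document}
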